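# Petri Nets with Resets Are Complete for Monotone Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly what Petri nets with resets can compute. A relation between vectors of natural numbers is the coverability relation of such a net if and only if it is monotone and its predecessor basis is primitive recursive. Hence every well-structured counter system with a primitive recursive predecessor basis, whatever its operations, has the same language as a Petri net with resets. Also, an unbounded monotone function is weakly computable with resets if and only if its inverse is primitive recursive. We prove the analogous characterisation for lossy channel systems, with words in place of vectors and multiply recursive functions in place of primitive recursive ones. Acyclic nets with resets are far from complete, but one additional arc makes them complete. Finally, generalised soundness is undecidable already for acyclic workflow nets with resets.

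## 1 Introduction

Petri nets describe concurrent processes by moving tokens between places. A *reset* lets a transition empty a place, which is the usual way to model cancellation. Resets make reachability undecidable [3], but they preserve *monotonicity*: extra tokens never disable a behaviour. Coverability therefore remains decidable, although it is Ackermann-complete [9, 19].

Resets are one of many monotone extensions of Petri nets. Others include transfers, affine updates and polynomial updates [8, 10]. All of them yield *well-structured transition systems* [1, 11], in which coverability is decided by searching backwards from the target. This search only needs the *predecessor basis*: the minimal configurations from which one step covers a given configuration.

Chistikov, Czerwiński, Hofman, Mazowiecki and Sinclair-Banks [7] looked for a class of nets with resets that is both expressive and tractable. They studied acyclic nets, where coverability drops to PSPACE, and named transfers, affine updates and soundness as topics for further work. We address the underlying question: what can resets express, and does any other monotone operation add to it?

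Fix some input places and some output places of a net. The net *realises* the relation consisting of the pairs $(x,y)$ such that output $y$ can be covered from input $x$. It *weakly computes* a function $f$ if it realises the relation $y\le f(x)$. For example, a loop that trades one input token for two output tokens weakly computes $2x$. Weak computation underlies many hardness proofs for monotone models [6, 13, 19]. These proofs build particular functions by hand, and little is known about which functions can be obtained in general [15].

The natural attempt at a general construction is to run a counter machine with its zero tests replaced by resets. However, a net cannot notice that it has reset a non-empty place. After such an error the computation continues from a wrong state and may produce an output that is too large. In a hardness proof one can exclude these runs by asking for one exact value at the end. Here the input and the output vary, and every run has to be correct.

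**Our results.** A relation $R$ is *monotone* if it is upward closed in the input and downward closed in the output. Its *basis* $B_R$ maps an output $y$ to the finite set of minimal inputs $x$ with $R(x,y)$. For a fixed net, the backward search computes the basis in primitive recursive time. We prove that these two conditions are the only restrictions on the power of resets.

**Theorem 1.1.** *A relation $R\subseteq\mathbb N^a\times\mathbb N^b$ is realised by a Petri net with resets if and only if $R$ is monotone and $B_R$ is primitive recursive.*

The proof has two parts. We first build a test for $R(x,y)$ in which every error strictly decreases $y$. We then schedule these tests so that a vector is tested only when all smaller vectors are already known to be correct outputs. An error then always leads back to a correct output.

The method also applies to the other classical well-structured model. Here words are compared by the subword order.

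**Theorem 1.2.** *A relation $R\subseteq\Sigma^*\times\Sigma^*$ is realised by a lossy channel system if and only if $R$ is monotone and $B_R$ is multiply recursive.*

Taking $R$ to be the step relation of a system shows that these two concrete models capture the abstract theory on their state spaces.

**Corollary 1.3.** *The coverability languages of Petri nets with resets are exactly those of well-structured systems on $\mathbb N^d$ with primitive recursive bases. Every well-structured system on $\Sigma^*$ with multiply recursive bases has the language of a lossy channel system.*

For an unbounded monotone $f\colon\mathbb N\to\mathbb N$, let $f^{-1}(m)=\min\{n: f(n)\ge m\}$.

**Corollary 1.4.** *Let $f\colon\mathbb N\to\mathbb N$ be unbounded and monotone. It is weakly computed*

1. *by a Petri net with resets if and only if $f^{-1}$ is primitive recursive;*
2. *by a terminating Petri net with resets if and only if both $f$ and $f^{-1}$ are primitive recursive;*
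3. *by a lossy channel system if and only if $f^{-1}$ is multiply recursive.*

Thus a single net with resets weakly computes the Ackermann function. No such net weakly computes its inverse, although a lossy channel system does.

We then return to the acyclic nets of [7]. They lose almost all of this power, but they are only one arc away from it.

**Theorem 1.5.** *If an acyclic Petri net with resets realises $R$, then the elements of $B_R(y)$ have norm $O(\|y\|+1)$. Every monotone relation on vectors with a primitive recursive basis is realised by a net with resets that becomes acyclic when one arc is removed.*

Acyclicity nevertheless does not help with generalised soundness, the correctness condition for workflow nets that quantifies over all numbers of initial tokens.

**Theorem 1.6.** *Generalised soundness of acyclic workflow nets with resets is undecidable.*

**Related work.** Well-structured models have mostly been compared in pairs, through simulations and separating languages [2, 8, 12]. Bonnet, Finkel, Haddad and Rosa-Velardo [5] compare the abstract classes of all systems on a given state space. Corollary 1.3 identifies a concrete model that captures such a class, under a natural effectiveness condition. Leroux, Praveen, Schnoebelen and Sutre [15] show that Petri nets without resets, even with a stack, cannot weakly compute unbounded sublinear functions. We know of no earlier exact characterisation for resets or lossy channels. We do not obtain one for nets without resets or for acyclic nets.

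Several of our tools are known. Generating a large budget and checking it afterwards with an inverse function is the method of the lower bounds in [6, 14, 19]. Letting a value grow only after a successful simulation is the idea behind the undecidability of boundedness [8, 17]. What is new here is to charge every error to the output itself, and to schedule the tests so that this gives an exact result in every dimension and on words.

Section 5 uses the splitting of transitions and the copy places of [7]. Blondin, Finkel, Hofman, Mazowiecki and Offtermatt [4] proved that generalised soundness is undecidable for workflow nets with resets, using nets with cycles. Theorem 1.6 strengthens their result.

## 2 Preliminaries

Vectors in $\mathbb N^d$ are ordered pointwise, $\|x\|$ is the sum of the entries of $x$, and $e_j$ is the $j$-th unit vector. Words are ordered by the subword relation, which we also write $\le$, and the norm of a word is its length.

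A relation $R$ is *monotone* if $R(x,y)$, $x\le x'$ and $y'\le y$ imply $R(x',y')$. The set $B_R(y)$ of minimal $x$ with $R(x,y)$ is finite by Dickson's or Higman's lemma.

**Petri nets with resets.** A transition $t$ has a pre-vector ${}^\bullet t$, a post-vector $t^\bullet$ and a set of reset places. It can fire at a marking $m\ge{}^\bullet t$. Firing subtracts ${}^\bullet t$, empties the reset places, and adds $t^\bullet$. As in [7], a net is *acyclic* if its consumption and production arcs form no cycle; resets are unrestricted.

An *interface* consists of distinct places: a start place, a stop place, $a$ input places and $b$ output places. The *initial marking* for $x\in\mathbb N^a$ has $x$ on the input places, one token on the start place, and nothing else. The *target* for $y\in\mathbb N^b$ has $y$ on the output places and one token on the stop place. The net *realises* the set of pairs $(x,y)$ for which the target can be covered from the initial marking. It is *terminating* if no initial marking has an infinite run.

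**Counter programs.** We describe nets by programs. A program is a finite graph with an entry and an exit. Its edges carry instructions `c += 1`, `c -= 1` and `reset c`. A decrement blocks when the counter is zero. In addition, any counter may lose tokens at any time. A *run* of a program goes from the entry to the exit. We write `loop {P}` for any number of repetitions of `P`.

A program becomes a net with one place per counter and per node, and one transition per edge. Omitting the losses from a run only increases the counters. So the net realises $R$ if the program has a run from input $x$ to output $y$ exactly when $R(x,y)$.

Each subprogram has its own scratch counters, which are empty before and after its runs. We use two abbreviations, where `t` is a scratch counter and `P` touches neither `c` nor `t`.

```
move(c → c'):  loop {c -= 1; c' += 1}; reset c
scan(c, P):    loop {c -= 1; t += 1; P}; reset c; move(t → c)
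```

The number of times a scan executes `P` is at most the initial value of `c` and at least its final value. The three numbers can be equal, provided that `P` does not block.

**Lossy channel systems.** These are programs with finitely many FIFO channels over a finite alphabet. The instruction `c!a` appends the letter `a` to `c`, and `c?a` removes it from the front. Any letter may be lost at any time. Relations are realised as above, with one input channel and one output channel.

A counter is a channel with a single letter, and `reset c` is `c!#; c?#` for a fresh letter `#`. Hence counter programs are lossy channel systems.

A *pass* over a channel appends `#`, then reads letters other than `#` while appending letters of its choice, and ends by reading `#`. It reads a subword of the old content and leaves a subword of what it wrote. To *copy* a letter is to read it and append it again.

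**Function classes.** Let $F_0(n)=n+1$ and $F_{k+1}(n)=F_k^{\,n+1}(n)$, where the exponent denotes iteration. Each $F_k$ is increasing and satisfies $F_k(n)>n$. Let $H^\alpha$ be the Hardy functions, defined as in [14].

We use the following standard facts [16]. Every primitive recursive function is eventually dominated by some $F_k$. Every multiply recursive function is eventually dominated by some $H^\alpha$ with $\alpha<\omega^{\omega^\omega}$. A function belongs to either class if and only if a counter machine with zero tests computes it within a time bound from that class.

## 3 Upper Bounds

A sequence $v_0,v_1,\dots$ is *bad* if there are no $i<j$ with $v_i\le v_j$. We rely on two length function theorems.

**Fact 3.1** ([9], [18]). *Fix $c,d\in\mathbb N$ and finite sets $Q,\Sigma$. Consider bad sequences whose $j$-th element has norm at most $n+cj$. In $\mathbb N^d$, their length is bounded by a primitive recursive function of $n$. In $Q\times(\Sigma^*)^d$, it is bounded by a multiply recursive function of $n$.*

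**Lemma 3.2.** *The conditions in Theorems 1.1 and 1.2 are necessary.*

*Proof.* Monotonicity is immediate. For the basis we follow the usual backward search.

Fix a net, a transition $t$ and a marking $v$. If $v[p]>t^\bullet[p]$ for some place $p$ reset by $t$, then firing $t$ cannot cover $v$. Otherwise, the least marking from which it does is

$$\mathrm{pre}_t(v)={}^\bullet t+\max(0,\,v-t^\bullet),\tag{1}$$

where the maximum is taken pointwise.

Let $U_j$ be the upward closed set of markings from which the target for $y$ can be covered in at most $j$ steps. By (1), the minimal elements of $U_{j+1}$ are computed from those of $U_j$. Their norms exceed the previous ones by at most a constant.

As long as $U_j\ne U_{j-1}$, choose a minimal element of $U_j$ outside $U_{j-1}$. The chosen elements form a bad sequence. By Fact 3.1, the chain stabilises after a number of steps that is primitive recursive in $\|y\|$. We then read $B_R(y)$ off the minimal elements that lie below some initial marking. The whole computation takes primitive recursive time.

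In a lossy channel system, a backward step adds at most one letter to a minimal configuration. The same argument gives a multiply recursive bound. ∎

## 4 Lower Bounds

### 4.1 Completeness of Petri Nets with Resets

Fix a monotone relation $R\subseteq\mathbb N^a\times\mathbb N^b$ with a primitive recursive basis. The input is held in counters $x_1,\dots,x_a$ and the output in counters $z_1,\dots,z_b$. We write $x$ and $z$ for their contents.

#### Proof Approach

We first construct a program `Test`. It simulates a machine for $B_R(z)$ inside a budget generated from $z$. Afterwards it converts the budget back and uses it to pay for the tokens of $z$. If the simulation has lost anything, then the budget cannot pay for all of $z$.

This alone is not enough, because the smaller vector left by a faulty test need not be a correct output. So we wrap `Test` in a program `Filter`, which rebuilds $z$ token by token. The order is chosen so that every smaller vector is correct whenever a test begins.

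#### Amplifiers

**Definition 4.1.** Let $G\colon\mathbb N\to\mathbb N$ be monotone. An *amplifier* for $G$ is a pair of programs `Up` and `Down` on a counter $u$ such that:

- From $u=n$, every run of `Up` ends with $u\le G(n)$, and some run ends with $u=G(n)$.
- From $u=m$, every run of `Down` ends with a value $n'$ such that $G(n')\le m$. From $u=G(n)$, some run ends with $u=n$.

Adding a constant $c$ before `Up` and subtracting it after `Down` gives an amplifier for $n\mapsto G(n+c)$. The next lemma is a form of the construction in [19].

**Lemma 4.2.** *For every primitive recursive $h$, some $G\ge h$ has an amplifier made of counter programs.*

*Proof.* There are $k$ and $c$ with $h(n)\le F_k(n+c)$ for all $n$, so it suffices to treat $F_k$. For $k=0$, take `u += 1` and `u -= 1`. For $k+1$, use fresh counters `r` and `r'`.

```
Up_{k+1}:    scan(u, r += 1); Up_k; loop {r -= 1; Up_k}; reset r

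Down_{k+1}:  Down_k; loop {Down_k; r += 1}; move(u → r');
             loop {r -= 1; r' -= 1; u += 1}; reset r; reset r'
```

From $u=n$, the first program applies `Up_k` at most $n+1$ times to a value at most $n$. The result is at most $F_{k+1}(n)$, and this value can be attained.

Suppose the second program starts from $m$, and its first loop makes $j$ iterations and leaves $u=q$. Then $F_k^{\,j+1}(q)\le m$. The final value $n'$ is at most $\min(j,q)$. Hence

$$F_{k+1}(n')=F_k^{\,n'+1}(n')\le F_k^{\,j+1}(q)\le m.$$

For $m=F_{k+1}(n)$ there is a run with $j=q=n'=n$. ∎

#### Part One: Charging Errors to the Output

Let $M$ be a nondeterministic counter machine with zero tests, counters $w_1,\dots,w_s$, and additional instructions `emit i` for $1\le i\le a$. It receives $y\in\mathbb N^b$ in $w_1,\dots,w_b$ and computes $B_R(y)$. It then chooses some $g\in B_R(y)$, executes `emit i` exactly $g[i]$ times for each $i$, and accepts. If $B_R(y)$ is empty, it has no accepting run.

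We can choose $M$ so that the sum of its counters is always at most $h(\|y\|)$, for a primitive recursive $h$. Take an amplifier for some $G\ge h$.

The program `Sim` is the control graph of $M$, with the accepting state as its exit and with the following replacements. The counters $\bar x_i$ are scratch counters of `Test`.

| Instruction of $M$ | Replacement |
|---|---|
| increment $w_i$ | `u -= 1; w_i += 1` |
| decrement $w_i$ | `w_i -= 1; u += 1` |
| test $w_i$ for zero | `reset w_i` |
| `emit i` | `x_i -= 1; x̄_i += 1` |

The program `Test` is as follows.

```
1  for each j:  scan(z_j, u += 1)
2  Up
3  for each j:  scan(z_j, {u -= 1; w_j += 1})
4  Sim
5  for each i:  move(w_i → u);   for each i:  move(x̄_i → x_i)
6  Down
7  for each j:  scan(z_j, u -= 1)
8  reset u
```

**Lemma 4.3.** *Suppose `Test` starts from $(x,z)$.*

- *(a) Every run ends in some $(x',z')\le(x,z)$.*
- *(b) If a run ends with $z'=z$, then $R(x,z)$.*
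- *(c) If $R(x,z)$, then some run ends in $(x,z)$.*

*Proof.* For (a), the sums $x_i+\bar x_i$ never increase, and a scan does not increase the scanned counter.

For (b), assume $z'=z$ and let $n=\|z\|$. Each of the three scans of $z_j$ then executes its body exactly $z[j]$ times. So $u\le n$ after line 1, and $u\le G(n)$ after line 2. Line 7 removes $n$ tokens from $u$, so `Down` ends with $u\ge n$. It must therefore have started with $u\ge G(n)$.

Consider $S=u+\sum_i w_i$. In lines 3–5, every increment of one of these counters directly follows a decrement of another, so no such pair of instructions increases $S$. The sum decreases whenever one of these counters loses a token or a non-empty $w_i$ is reset. Before line 3 we have $S=u\le G(n)$, and after line 5 we have $S=u\ge G(n)$. So no such event occurs.

Consequently, line 3 loads exactly $z$ into $M$, and line 4 is a genuine accepting run of $M$. It emits some $g\in B_R(z)$. During line 4 the counter $x_i$ is decremented $g[i]$ times and never incremented. Thus $g\le x$, and $R(x,z)$ follows by monotonicity.

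For (c), choose $g\in B_R(z)$ with $g\le x$. Execute every scan and move completely and lose nothing. The budget $G(n)\ge h(n)$ suffices for the run of $M$ that emits $g$. Line 6 can return exactly $n$, which pays for line 7. ∎

#### Part Two: Making Errors Harmless

Fix the original input $x_0$, and let

$$D=\{y\in\mathbb N^b: R(x_0,y)\}$$

be the set of correct outputs. It is downward closed. The input counters never exceed $x_0$. Hence, by Lemma 4.3, a run of `Test` either strictly decreases $z$ or shows that $z\in D$.

For $0\le j\le b$, call a vector $z$ *$j$-supported* if $z-e_i\in D$ for every $i>j$ with $z[i]\ge1$. We use three observations.

- Every vector is $b$-supported.
- If $z$ is $0$-supported, then all vectors strictly below $z$ belong to $D$.
- If $z$ is $j$-supported, then so is every $z'\le z$, because $D$ is downward closed.

Let `Filter_0` be `Test`. For $1\le j\le b$, define the following program with a fresh counter `o_j`.

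```
Filter_j:  move(z_j → o_j); Filter_{j-1};
           loop {o_j -= 1; z_j += 1; Filter_{j-1}};
           reset o_j
```

**Lemma 4.4.** *Suppose `Filter_j` starts from $(x,z)$ with $x\le x_0$.*

- *(a) Every run ends in some $(x',z')\le(x,z)$.*
- *(b) If $z$ is $j$-supported, then every run ends with $z'\in D$.*
- *(c) If $x=x_0$ and $z\in D$, then some run ends in $(x,z)$.*

*Proof.* We use induction on $j$. For $j=0$, parts (a) and (c) are in Lemma 4.3. For (b), either $z'=z$ and so $z'\in D$, or $z'<z$ and then $z'\in D$ because $z$ is $0$-supported.

Let $j\ge1$. By part (a) for $j-1$, the output vector plus $o_j\cdot e_j$ never exceeds $z$, and the input never exceeds $x$. This gives (a). It also shows that every call of `Filter_{j-1}` starts from an output vector $v\le z$.

For (b), we show that every call ends in $D$. Its starting vector $v$ is $j$-supported, since $v\le z$. We claim that $v$ is also $(j-1)$-supported.

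- At the first call $v[j]=0$, so there is nothing more to check.
- At a later call, let $v'\in D$ be the result of the preceding call. Only one increment of $z_j$ and some losses have happened since, so $v\le v'+e_j$. If $v[j]\ge1$, then $v-e_j\le v'$, and so $v-e_j\in D$.

By the induction hypothesis, the call ends in $D$. After the last call the output can only decrease, which proves (b).

For (c), move all of $z_j$ to $o_j$ and take the loop $z[j]$ times. Every call starts from a vector below $z$, which lies in $D$. By the induction hypothesis, each call can leave the counters unchanged. ∎

#### Completing the Proof

*Proof of Theorem 1.1.* Necessity is Lemma 3.2. For sufficiency, take the program

```
for each j: loop {z_j += 1};
Filter_b
```

The guessed vector is $b$-supported. By Lemma 4.4(b), every output belongs to $D$. Conversely, any $y\in D$ can be guessed and then kept, by Lemma 4.4(c). So the program realises $R$. ∎

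### 4.2 Completeness of Lossy Channel Systems

Fix a monotone relation $R\subseteq\Sigma^*\times\Sigma^*$ with a multiply recursive basis. We need larger amplifiers, a test on words, and a new schedule for the tests.

#### Amplifiers

A *lossy step* of a rational relation deletes some letters, applies the relation, and deletes some more. We use the following result of Karandikar and Schmitz, which refines [6].

**Fact 4.5** ([14, Lemma 4]). *Let $\alpha<\omega^{\omega^\omega}$. There are rational relations $\mathsf{Fw}$ and $\mathsf{Bw}$, words $s,t,s',t'$, and a letter $I$ such that, for all $m,n>1$:*

- *lossy steps of $\mathsf{Fw}$ can lead from $sI^n$ to $tI^m$ only if $m\le H^\alpha(n)$;*
- *lossy steps of $\mathsf{Bw}$ can lead from $t'I^m$ to $s'I^n$ only if $m\ge H^\alpha(n)$;*
- *both are possible when $m=H^\alpha(n)$.*

A pass that runs a finite transducer performs exactly a lossy step. For `Up`, write $s$ to a scratch channel, followed by one $I$ for each token taken from $u$, and reset $u$. Apply passes for $\mathsf{Fw}$. Then read $t$, add one token to $u$ for each $I$ read, and reset the channel. The program `Down` is built in the same way from $\mathsf{Bw}$.

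After a shift by a constant $c\ge2$, this is an amplifier for $n\mapsto H^\alpha(n+c)$. So every multiply recursive function is bounded by a function that has an amplifier.

#### Part One: Charging Errors to the Output

The input is held in a channel $x$. A second channel $z$ holds a *marked word*, that is, a word over $\Sigma$ in which some positions carry a mark. Let $\mathrm{sel}(z)\in\Sigma^*$ be the subword formed by the marked positions.

The machine $M$ now reads a word $y$ letter by letter up to its end, stores it in its counters, and emits some $g\in B_R(y)$ letter by letter. The sum of its counters is bounded by a multiply recursive function of $|y|$. Take an amplifier for a function $G$ above this bound.

The program `Test` performs the following steps.

1. Copy $z$ in a pass, incrementing $u$ at each marked letter. Run `Up`.
2. Simulate $M$ with budget $u$ as before, while copying $z$ in one pass and $x$ in another. The machine reads exactly the marked letters met in the pass over $z$. To emit a letter, the pass over $x$ advances past some occurrence of that letter.
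3. Move the counters of $M$ to $u$. Run `Down`.
4. Copy $z$ in a pass, decrementing $u$ at each marked letter. Reset $u$.

**Lemma 4.6.** *Suppose `Test` starts from $(x,z)$. Every run only deletes letters from $x$ and $z$. If it deletes no marked letter, then $R(x,\mathrm{sel}(z))$. Conversely, if $R(x,\mathrm{sel}(z))$, then some run deletes nothing.*

*Proof.* All passes over $x$ and $z$ only copy, which gives the first claim.

Suppose no marked letter is deleted. Then each of the three passes over $z$ meets exactly the marked word $\mathrm{sel}(z)$. Let $n$ be its length. Step 1 ends with $u\le G(n)$. Step 4 removes $n$ tokens, so `Down` starts with $u\ge G(n)$. As in Lemma 4.3, the budget is conserved and the simulation is exact. It emits some $g\in B_R(\mathrm{sel}(z))$, and the pass over $x$ shows that $g\le x$.

For the converse, simulate without losses a run of $M$ that emits a subword of $x$. ∎

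#### Part Two: Making Errors Harmless

Fix the input $x_0$ and let $D=\{y:R(x_0,y)\}$. We test the subwords of a guessed word in the order of a binary counter.

Number the positions of a marked word $z$ from $0$. A *mask* is a set $\mu$ of positions. It selects a subword over $\Sigma$ and has the *value* $\sum_{p\in\mu}2^p$. The marked positions form the *current mask*.

Call $z$ *supported* if every mask of smaller value than the current mask selects a word in $D$. Call it *certified* if, in addition, $\mathrm{sel}(z)\in D$.

**Claim 4.7.** *Deleting a letter keeps a supported word supported and a certified word certified. Deleting a marked letter turns a supported word into a certified one.*

*Proof.* Let $z'$ be obtained from $z$ by deleting position $p$. Each mask of $z'$ lifts to a mask of $z$ that avoids $p$ and selects the same word. Lifting strictly preserves the order of values.

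The current mask of $z'$ lifts to the current mask of $z$ with $p$ removed. This is the current mask of $z$ if $p$ is unmarked, and a mask of smaller value if $p$ is marked. All the statements follow. ∎

Let `Next` be a pass over $z$ that unmarks the initial block of marked letters, marks the first unmarked letter, and copies the rest. It blocks if there is no unmarked letter. Without losses, it increases the value of the current mask by one.

*Proof of Theorem 1.2.* Necessity is Lemma 3.2. For sufficiency, take the program

```
write an arbitrary unmarked word to z;
Test; loop {Next; Test};
read z, writing its marked letters to the output channel
```

The guessed word is supported, as no mask has a value below $0$.

`Test` turns a supported word into a certified one. Either it deletes a marked letter and Claim 4.7 applies, or $\mathrm{sel}(z)\in D$ by Lemma 4.6. Further deletions preserve certification.

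`Next` turns a certified word into a supported one. It reads a subword of a certified word, which is certified. It writes the same letters with the next mask, and this word is supported. Subsequent losses keep it supported.

Hence $z$ is certified after the last test, and the output belongs to $D$.

Conversely, let $y\in D$ and guess $y$. All its subwords are in $D$, so every test can be passed without losses. After $2^{|y|}-1$ iterations all letters are marked, and the output is $y$. ∎

### 4.3 Languages and Functions

A *well-structured system* on $X=\mathbb N^d$ or $X=\Sigma^*$ has an initial element, a final element, and finitely many relations $\xrightarrow{a}$. Each label $a$ is a letter or the empty word. Whenever $x\xrightarrow{a}y$ and $x\le x'$, there must be some $y'\ge y$ with $x'\xrightarrow{a}y'$.

Its *language* consists of the labels of the runs that start in the initial element and end above the final one. Its *bases* are those of the monotone relations

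$$R_a=\{(x,y): x\xrightarrow{a}y'\text{ for some }y'\ge y\}.$$

These are the predecessor bases of [11]. They are primitive recursive for transfers, for affine and polynomial updates with natural coefficients, and for all monotone Presburger-definable steps.

*Proof of Corollary 1.3.* By (1), a labelled net with resets is a well-structured system with primitive recursive bases.

Conversely, given a system, take the programs $P_a$ for the relations $R_a$ from Section 4.1 or 4.2, and make their instructions silent. Build a program that writes the initial element to the input and then repeats the following round. It chooses $a$, runs $P_a$, replaces the input by the output, and performs a step labelled $a$. It exits by subtracting or reading the final element.

A round with label $a$ can lead from $x$ to $y$ exactly when $R_a(x,y)$. So the program can follow every run of the system. By monotonicity, the system can follow every sequence of rounds while staying above the program's current value. The two languages are therefore equal. ∎

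*Proof of Corollary 1.4.* The basis of the relation $m\le f(n)$ is $m\mapsto\{f^{-1}(m)\}$. This gives items 1 and 3.

For item 2, first take a terminating net. Each of its runs is a bad sequence, since a run from a marking to a greater or equal one could be repeated forever. By Fact 3.1, the output is bounded by a primitive recursive function of the input. Since $f(n)$ is the greatest $m$ with $f^{-1}(m)\le n$, it is primitive recursive.

Conversely, suppose $f$ and $f^{-1}$ are primitive recursive. We make two changes to the construction.

- Replace the initial guess by `scan(x_1, z_1 += 1)`, followed by `Up` on $z_1$ for some $G\ge f$. Together with losses, this still offers every value up to $f(n)$.
- Let $M$ count its steps in an extra counter that is never decremented or tested, and enlarge $h$ accordingly. Each step of `Sim` then permanently uses one token of the budget.

Every other loop decreases a counter in each iteration. For the first loop of `Down_{k+1}`, this holds because `Down_k` strictly decreases $u$. So the net terminates. ∎

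## 5 Acyclic Nets with Resets

### 5.1 Expressiveness of Acyclic Petri Nets with Resets

*Proof of Theorem 1.5.* Take an acyclic net. Following a topological order, give the places positive integer weights so that every place in which a transition $t$ produces tokens outweighs the whole vector ${}^\bullet t$.

Let $m$ be a minimal marking from which the target can be covered, and let $t_1\cdots t_r$ be a shortest covering sequence from $m$. Let $v_r$ be the target and $v_{i-1}=\mathrm{pre}_{t_i}(v_i)$. By minimality, $m=v_0$.

If $v_i$ were zero on all places in which $t_i$ produces, then $v_{i-1}\ge v_i$ by (1), and $t_i$ could be omitted. So passing from $v_i$ to $v_{i-1}$ removes a token from such a place and adds only ${}^\bullet t_i$. This decreases the weight. Hence $m$ weighs at most as much as the target, which proves the first statement.

For the second statement, start from the net of Theorem 1.1, with set of places $P$. Add places $c_t$ and $p_t$ for each transition $t$, and two places *done* and *go*. Replace the transitions by the following ones.

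- $\mathit{choose}_t$ resets all new places and produces a token in each of $c_t$ and $p_t$.
- $\mathit{con}_t$ consumes ${}^\bullet t$ and the token in $c_t$, performs the resets of $t$, and produces a token in *done*.
- $\mathit{back}$ moves a token from *done* to *go*.
- $\mathit{pro}_t$ consumes the tokens in *go* and $p_t$, and produces $t^\bullet$.

Every run is a concatenation of prefixes of blocks $\mathit{choose}_t\,\mathit{con}_t\,\mathit{back}\,\mathit{pro}_t$. A complete block acts on $P$ as $t$ does. An incomplete block can only remove tokens from $P$. So the realised relation is unchanged.

After removing the arc from *back* to *go*, all arcs respect the order

$$\mathit{choose}_t\ \prec\ c_t,\,p_t,\,\mathit{go}\ \prec\ \mathit{pro}_t\ \prec\ P\ \prec\ \mathit{con}_t\ \prec\ \mathit{done}\ \prec\ \mathit{back}.\qquad∎$$

### 5.2 Soundness of Acyclic Workflow Nets with Resets

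A *workflow net* has an initial place $\mathsf i$ and a final place $\mathsf f$, and every place and transition lies on a path of arcs from $\mathsf i$ to $\mathsf f$. It is *$k$-sound* if every marking reachable from $k$ tokens in $\mathsf i$ can reach the marking with $k$ tokens in $\mathsf f$ and none elsewhere. It is *generalised sound* if it is $k$-sound for all $k\ge1$.

In a net with zero tests, a transition may require some places to be empty. By [7, Section 4.2], such a net can be made acyclic while preserving reachability, with the new places empty in the source and the target. Apply this to a counter machine that empties its counters and discards its control token when it halts. It follows that this problem is undecidable: given an acyclic net $\mathcal Z$ with zero tests and a marking $m_0\ne0$, is the zero marking reachable from $m_0$? We may assume that no transition consumes from a place that it tests, since such a transition never fires.

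*Proof of Theorem 1.6.* Let $P$ be the places of $\mathcal Z$. The workflow net has the places $\mathsf i$, $\mathsf f$, *flag*, the places of $P$, and a copy $c_p$ of each $p\in P$.

To *take* or *put* a vector over $P$ is to consume or produce it both in $P$ and in the copies. To *cancel* is to reset *flag* and all of $P$, but not the copies. There are four kinds of transitions.

1. The transition *start* consumes $\|m_0\|$ tokens from $\mathsf i$, cancels, puts $m_0$, and produces a token in *flag*.
2. For each transition $t$ of $\mathcal Z$, a transition $t'$ consumes $\|t^\bullet\|+1$ tokens from $\mathsf i$ and takes ${}^\bullet t$. It resets the places tested by $t$, but not their copies. It puts $t^\bullet$ and produces $\|{}^\bullet t\|+1$ tokens in $\mathsf f$.
3. For $\mathsf i$ and for each copy, a transition moves one token from that place to $\mathsf f$ and cancels.
4. The remaining transitions all cancel, and serve to ensure the path condition. For each $p\in P$, one consumes a token from $\mathsf i$ and puts $e_p$, and another takes $e_p$ and produces a token in $\mathsf f$. A last one consumes a token from each of $\mathsf i$ and *flag*, and produces a token in $\mathsf f$.

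This is a workflow net, and it is acyclic because $\mathcal Z$ is.

Start with $k$ tokens in $\mathsf i$. The total number of tokens in $\mathsf i$, $\mathsf f$ and the copies remains $k$. Every reachable marking $m$ satisfies $m[p]\le m[c_p]$. All runs are finite, because each transition either decreases $\mathsf i$, or leaves $\mathsf i$ unchanged and decreases the total in the copies.

If no transition is enabled, then $\mathsf i$ and the copies are empty, by the transitions of the third kind. So $P$ is empty and $\mathsf f$ holds $k$ tokens. It follows that the net fails to be $k$-sound exactly when it can reach a marking in which $\mathsf i$ and the copies are empty but *flag* is not. We show that this happens for some $k$ if and only if $\mathcal Z$ reaches zero from $m_0$.

Given such a run of $\mathcal Z$, fire *start* and then the corresponding transitions $t'$. Let $k$ be the number of tokens that this sequence consumes from $\mathsf i$. The resulting marking has the required form.

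Conversely, consider a run to such a marking. Since *flag* is non-empty at the end, the last cancelling transition is *start*, and only transitions $t'$ follow it. Along this suffix, each difference $m[c_p]-m[p]$ is non-negative and never decreases. It increases whenever $p$ is reset while non-empty, and it is zero at the end. So every reset in the suffix acts on an empty place. Restricted to $P$, the suffix is a run of $\mathcal Z$ from $m_0$ to zero. ∎

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson, and Y.-K. Tsay. Algorithmic analysis of programs with well quasi-ordered domains. *Inf. Comput.* 160, 2000.
2. P. A. Abdulla, G. Delzanno, and L. Van Begin. A classification of the expressive power of well-structured transition systems. *Inf. Comput.* 209(3), 2011.
3. T. Araki and T. Kasami. Some decision problems related to the reachability problem for Petri nets. *Theor. Comput. Sci.* 3(1), 1976.
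4. M. Blondin, A. Finkel, P. Hofman, F. Mazowiecki, and P. Offtermatt. Soundness of reset workflow nets. *LICS*, 2024.
5. R. Bonnet, A. Finkel, S. Haddad, and F. Rosa-Velardo. Ordinal theory for expressiveness of well-structured transition systems. *Inf. Comput.* 224, 2013.
6. P. Chambart and Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
7. D. Chistikov, W. Czerwiński, P. Hofman, F. Mazowiecki, and H. Sinclair-Banks. Acyclic Petri and workflow nets with resets. *FSTTCS*, 2023. arXiv:2310.01992.
8. C. Dufourd, A. Finkel, and Ph. Schnoebelen. Reset nets between decidability and undecidability. *ICALP*, 1998.
9. D. Figueira, S. Figueira, S. Schmitz, and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. *LICS*, 2011.
10. A. Finkel, P. McKenzie, and C. Picaronny. A well-structured framework for analysing Petri net extensions. *Inf. Comput.* 195, 2004.
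11. A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! *Theor. Comput. Sci.* 256, 2001.
12. G. Geeraerts, J.-F. Raskin, and L. Van Begin. Well-structured languages. *Acta Inform.* 44, 2007.
13. M. Hack. The equality problem for vector addition systems is undecidable. *Theor. Comput. Sci.* 2(1), 1976.
14. P. Karandikar and S. Schmitz. The parametric ordinal-recursive complexity of Post embedding problems. *FoSSaCS*, 2013. arXiv:1211.5259.
15. J. Leroux, M. Praveen, Ph. Schnoebelen, and G. Sutre. On functions weakly computable by pushdown Petri nets and related systems. *Log. Methods Comput. Sci.* 15(4), 2019.
16. M. H. Löb and S. S. Wainer. Hierarchies of number-theoretic functions I, II. *Arch. Math. Logik Grundlagenforsch.* 13, 1970.
17. R. Mayr. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297, 2003.
18. S. Schmitz and Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011.
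19. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. *MFCS*, 2010.
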